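\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\na}{\nabla}
\newcommand{\te}{\theta}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}

\title{A Short Proof of Local Existence for the Cauchy Problem of the 2D Full Compressible Navier--Stokes System with Vacuum}
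\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of X.~Wang's theorem on the local existence and uniqueness of strong solutions to the full compressible Navier--Stokes system in the plane with vacuum. The solution comes from one contraction mapping in Lagrangian coordinates, with no approximation of the data, the domain or the nonlinear system. One point of the original statement has to be corrected: the velocity and the temperature have the asserted integrability only after their limits at infinity are subtracted. We prove this corrected form together with all the other assertions, and show that the uncorrected form fails even for Gaussian data.
\end{abstract}

\textbf{Keywords}: full compressible Navier--Stokes system; vacuum; Lagrangian coordinates; contraction mapping; far field behavior

\section{Introduction}
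A viscous, heat-conducting ideal gas filling the plane obeys
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\div(\rho u)=0,\\
(\rho u)_t+\div(\rho u\otimes u)-\div S(\na u)+\na P=0,\\
c_v[(\rho\te)_t+\div(\rho\te u)]-\kappa\Delta\te+P\div u=F(\na u).
\end{cases}
\end{equation}
Here $\rho$ is the density, $u$ the velocity, $\te$ the temperature and $P=R\rho\te$ the pressure. The viscous stress and the dissipation are
\[
S(M)=\mu(M+M^{\top})+\lambda(\tr M)I,\qquad F(M)=S(M):M .
\]
The constants satisfy $R,c_v,\kappa,\mu>0$ and $\mu+\lambda\ge0$, so that $F\ge0$. We write $Lu=\div S(\na u)=\mu\Delta u+(\mu+\lambda)\na\div u$ and prescribe
\begin{equation}\label{ic}
(\rho,\rho u,\rho\te)(x,0)=(\rho_0,\rho_0u_0,\rho_0\te_0)(x),\qquad x\in\R^2,
\end{equation}
with a density that vanishes at infinity.

For positive densities, the local theory goes back to Nash \cite{nash}. Cho--Kim \cite{ck} allowed vacuum in three dimensions. In the plane there is a further obstacle, because the Dirichlet integral controls no Lebesgue norm. Li--Liang \cite{ll} overcame it for barotropic flows by putting a spatial weight on the density. For \eqref{ns} one must also integrate $F(\na u)$ against functions that may grow at infinity. Wang \cite{wang} did this by proving a weighted estimate for $\na u$, and obtained local existence from a damped system solved on expanding balls, followed by two limit passages. (See \cite{early} for an earlier construction on expanding balls.) The recent global results of Fan--Song--Wang \cite{fsw} and, for variable coefficients, Lei--Song \cite{ls} refer to arguments of this kind for their local solutions.

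Our purpose is to give a direct proof of the existence theorem \cite[Theorem 1.1]{wang}. The blowup criterion of that paper is not considered here.

We use the following notation. Function spaces and integrals are over $\R^2$, and $L^pE$ means $L^p(0,T;E)$. With $\jx=(1+|x|^2)^{1/2}$, the space $L^p_\sigma$ has norm $\|f\|_{p,\sigma}=\|\jx^\sigma f\|_{L^p}$, and $\|f\|_p=\|f\|_{p,0}$. We set $(\na u)_{ij}=\partial_ju^i$, take the divergence of a matrix by rows, and write $\dot f=f_t+u\cdot\na f$.

\begin{definition}
A strong solution of \eqref{ns} is a triple $(\rho,u,\te)$ for which every derivative in \eqref{ns} is locally integrable and the equations hold almost everywhere.
\end{definition}

\begin{theorem}\label{th1}
Let $\eta_0>0$, $q>2$, $a>1$, and put
\[
\bar x=(e+|x|^2)^{1/2}\log^{1+\eta_0}(e+|x|^2),\qquad \alpha=\min\{a/2,1\}.
\]
Suppose that $\rho_0\ge0$, $\rho_0\not\equiv0$, $\te_0\ge0$,
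\begin{equation}\label{data}
\bar x^a\rho_0\in L^1\cap H^1\cap W^{1,q},\quad \sqrt{\rho_0}u_0,\ \sqrt{\rho_0}\te_0,\ \na\te_0\in L^2,\quad \na u_0\in H^1,
\end{equation}
and that, for some $g\in L^2$,
\begin{equation}\label{cc}
-Lu_0+R\na(\rho_0\te_0)=\sqrt{\rho_0}\,g .
\end{equation}
Then for some $T>0$ the problem \eqref{ns}, \eqref{ic} has a unique strong solution $(\rho\ge0,u,\te\ge0)$ on $\R^2\times(0,T]$ with
\begin{equation}\label{class}
\begin{cases}
\rho\in C([0,T];L^1\cap H^1\cap W^{1,q}),\quad \bar x^a\rho\in L^\infty(L^1\cap H^1\cap W^{1,q}),\\
\na u\in L^\infty H^1\cap L^2W^{1,q},\quad \na\te,\ \sqrt t\,\na^2\te\in L^\infty L^2\cap L^2H^1,\\
\sqrt\rho u,\ \sqrt\rho\te,\ \sqrt\rho u_t,\ \sqrt{t\rho}\,\te_t,\ \bar x^{\alpha/2}\na u\in L^\infty L^2,\\
\na u_t,\ \sqrt\rho\te_t,\ \sqrt t\,\na\te_t\in L^2L^2 .
\end{cases}
\end{equation}
Moreover, there are functions of time $u_\infty\in L^\infty(0,T)$ and $\te_\infty\in L^2(0,T)$ such that
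\begin{equation}\label{far}
u-u_\infty\in L^\infty L^r,\qquad \te-\te_\infty\in L^2L^r\qquad\text{for all } r\in(2/\alpha,\infty).
\end{equation}
This range contains $q_1=4/\alpha$ and $q_2=6/(2\alpha-1)$.
\end{theorem}

In \cite{wang} the conclusion is \eqref{class} together with $u\in L^\infty L^{q_1}$ and $\te\in L^2L^{q_2}$, which express the far field condition $(u,\te)\to0$. In other words, it is asserted there that $u_\infty=\te_\infty=0$. This is false in general.

\begin{theorem}\label{th2}
In Theorem \ref{th1}, assume also that $\rho_0\log\te_0\in L^1(\{\rho_0>0\})$. Then, for almost every $t\in(0,T)$, we have $\te_\infty(t)>0$ and $\te(\cdot,t)\notin L^p$ for every $p<\infty$.
\end{theorem}

\begin{remark}
Theorem \ref{th2} applies to $\rho_0=\te_0=e^{-|x|^2}$, $u_0=0$. For the velocity, take $\rho_0=e^{-|x|^2}$, $\te_0=0$ and a constant $u_0\ne0$. The only solution in the class \eqref{class} is then $(\rho_0(x-tu_0),u_0,0)$, and $u\notin L^{q_1}$. The discrepancy arises where \cite{wang} applies the Caffarelli--Kohn--Nirenberg and Sobolev inequalities to $u$ and $\te$, since these control a function only up to a constant. The later paper \cite{fsw} already quotes the local theorem without the two integrability assertions, and subtracts from $u$ its limit at infinity.
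\end{remark}

\begin{remark}
Nothing else in the statement of \cite{wang} is weakened. Uniqueness holds in the class \eqref{class} alone, so whenever a solution with $u\in L^\infty L^{q_1}$ and $\te\in L^2L^{q_2}$ exists, it is the one constructed here. The case $\rho_0\equiv0$ is trivial: then $\rho\equiv0$, the equations force $\na u=0$ and $\na\te=0$, and the only solution vanishing at infinity is zero.
\end{remark}

The proof rests on three observations.

First, in Lagrangian coordinates the coefficient of the time derivative is the fixed function $\rho_0$. The linear problem is therefore autonomous, and two energy estimates solve it whether or not $\rho_0$ vanishes.

Second, the natural energy space in the plane contains the constants, and they can be used as test functions. This gives Wang's weighted estimate for $\na u$ by a brief duality argument. It is the dual form of the cancellation $\int\rho\dot u\,dx=0$ discovered in \cite{wang}.

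Third, the coefficients created by the change of variables are $O(\sqrt t)$. This compensates exactly for the weight $\sqrt t$ in the estimate of $\na\te_t$, where no compatibility condition is available. As a result, every nonlinear term carries a factor $\sqrt T$, and existence and uniqueness follow from the same contraction.

The use of Lagrangian coordinates with the Banach fixed point theorem is well established. See Danchin \cite{dan} and Chikami--Danchin \cite{cd} for positive densities, and Gui--Wang--Wang \cite{gww} for a vacuum free boundary problem. The idea of propagating a weighted norm of $\na u$ is taken from \cite{wang}.

Section \ref{s2} contains the weighted inequalities and the linear theory. Theorem \ref{th1} is proved in Section \ref{s3}, and Theorem \ref{th2} in Section \ref{s4}.

\section{Preliminaries}\label{s2}
Fix $\beta=\alpha/2$ and set
\[
Y=H^1\cap L^2_\beta,\qquad Z_s=L^1_s\cap L^{4/3}.
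\]
Since $q>2$, H\"older's and Sobolev's inequalities give
\begin{equation}\label{mult}
\|mh\|_E\le C\|m\|_{W^{1,q}}\|h\|_E\qquad\text{for }E=L^p_\sigma,\ H^1,\ Y,\ W^{1,q}.
\end{equation}
Let $[\phi]_r$ be the mean of $\phi$ over the ball $B_r=\{|x|<r\}$, and let $\phi^\circ=\phi-[\phi]_1$. Our energy space, for scalars or vectors, is the Hilbert space
\[
V=\{\phi\in H^1_{\rm loc}:\na\phi\in L^2\},\qquad \|\phi\|_V^2=|[\phi]_1|^2+\|\na\phi\|_2^2 .
\]
The space $C_0^\infty$ is dense in $V$. Indeed, one truncates $\phi$ to make it bounded, multiplies by $\chi_k=\min\{1,(2-k^{-1}\log|x|)_+\}$, for which $\|\na\chi_k\|_2^2=2\pi/k$, and mollifies. Hence the dual $V'$ is a space of distributions, and an equation between elements of $V'$ may be tested with any $\phi\in V$.

The first lemma contains a variant of the weighted Poincar\'e inequality of Lions \cite[Theorem B.1]{lions}, with the usual dyadic proof.

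\begin{lemma}\label{poin}
Let $\phi\in V$, $\sigma\ge0$ and $2\le p<\infty$. Then
\begin{align}
\|\phi^\circ\|_{p,-s}&\le C\|\na\phi\|_{2,-\sigma} &&\text{if } s>\sigma+2/p,\label{p1}\\
\|f\phi^\circ\|_1&\le C\|f\|_{Z_s}\|\na\phi\|_{2,-\sigma} &&\text{if } s>\sigma.\label{p2}
\end{align}
If $\na\phi\in L^2_\gamma$ with $0<\gamma<1$, there is a constant $\phi_\infty$ such that
\begin{equation}\label{p3}
|\phi_\infty|+\|\phi-\phi_\infty\|_r\le C(\|\phi\|_V+\|\na\phi\|_{2,\gamma})\qquad\text{for }2/\gamma<r<\infty .
\end{equation}
\end{lemma}

\begin{proof}
The Sobolev--Poincar\'e inequality reads $\|\phi-[\phi]_r\|_{L^p(B_r)}\le Cr^{2/p}\|\na\phi\|_{L^2(B_r)}$. It implies $|[\phi]_r-[\phi]_{r/2}|\le C\|\na\phi\|_{L^2(B_r)}$. Telescoping, we get
\[
\|\phi^\circ\|_{L^p(B_{2^k})}\le C(1+k)2^{k(\sigma+2/p)}\|\na\phi\|_{2,-\sigma},\qquad k\ge0 .
\]
Multiplying by $2^{-ks}$ and summing gives \eqref{p1}.

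For \eqref{p2}, take $p>4$ so large that $s_1=s(1-4/p)>\sigma+2/p$. By H\"older's inequality, $\|f\|_{p',s_1}\le\|f\|_{1,s}^{1-4/p}\|f\|_{4/3}^{4/p}$, and we apply \eqref{p1} with $s_1$.

Finally, if $1/p_0=1/2+1/r$, then $1<p_0<2$ and $\|\na\phi\|_{p_0}\le\|\jx^{-\gamma}\|_r\|\na\phi\|_{2,\gamma}$. Sobolev's inequality modulo constants gives a constant $\phi_\infty$, necessarily independent of $r$, with $\|\phi-\phi_\infty\|_r\le C\|\na\phi\|_{p_0}$. Averaging over $B_1$ bounds $|\phi_\infty|$.
\end{proof}

By \eqref{p2} with $\sigma=0$, we have $Z_s\subset V'$ for every $s>0$. Combining this with $H^1\subset L^4$, and \eqref{p3} with $W^{1,r}\subset L^\infty$, we obtain
\begin{equation}\label{cons}
\|h\tilde h\|_{V'}\le C\|h\|_2\|\tilde h\|_Y,\qquad \|\phi\|_\infty\le C(\|\phi\|_V+\|\na\phi\|_Y).
\end{equation}

Call $\rho\ge0$ \emph{admissible} if $\int\rho\,dx>0$ and $\bar x^a\rho\in L^1\cap H^1\cap W^{1,q}$. Constants below depend on an admissible density only through a lower bound for its mass and an upper bound for this norm.

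\begin{lemma}\label{dens}
Let $\rho$ be admissible, $\phi\in V$ and $h\in L^2$. Then
\begin{gather}
\|\phi\|_V\simeq\|\sqrt\rho\phi\|_2+\|\na\phi\|_2\simeq\Big|\int\rho\phi\,dx\Big|+\|\na\phi\|_2,\label{d1}\\
\|\sqrt\rho h\|_{Z_{a/2}}+\|\sqrt\rho h\|_{2,a/2}\le C\|h\|_2,\label{d2}\\
\|\rho\phi\|_Y\le C\|\phi\|_V,\qquad \|\rho\phi\|_{W^{1,q}}\le C(\|\phi\|_V+\|\na^2\phi\|_2).\label{d3}
\end{gather}
\end{lemma}

\begin{proof}
The function $\omega=\jx^a\rho$ lies in $L^1\cap W^{1,q}\subset L^1\cap L^\infty$, so \eqref{d2} is H\"older's inequality. As $a>1$, \eqref{p1} gives
\[
\|\sqrt\rho\phi^\circ\|_2\le\|\omega\|_2^{1/2}\|\phi^\circ\|_{4,-a/2}\le C\|\na\phi\|_2 .
\]
Together with $[\phi]_1\int\rho\,dx=\int\rho\phi\,dx-\int\rho\phi^\circ dx$, this proves \eqref{d1}. Also by \eqref{p1}, $\|\jx^{-a}\phi\|_{W^{1,p}}\le C(\|\phi\|_V+\|\na\phi\|_p)$ for $p=2,q$. Since $\rho\phi=\omega\jx^{-a}\phi$, \eqref{d3} follows from \eqref{mult} and \eqref{d2}.
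\end{proof}

In the rest of this section, $\cL$ is either $L$ or $\kappa\Delta$. The form $\ell(w,\phi)=-\langle\cL w,\phi\rangle$ is symmetric on $V$, and $\ell(w,w)\simeq\|\na w\|_2^2$. We use the Calder\'on--Zygmund estimate
\begin{equation}\label{cz}
\|\na^2w\|_p\le C\|\cL w\|_p\qquad(w\in V,\ 1<p<\infty).
\end{equation}
We also use Stein's inequality \cite{stein}: a Fourier multiplier $\cT$ on $\R^2$ whose symbol is homogeneous of degree zero and smooth off the origin is bounded on $L^2(|x|^{2\gamma}dx)$ for $0\le\gamma<1$. Its proof is one application of Schur's test. The kernel of $|x|^\gamma\cT|x|^{-\gamma}-\cT$ is bounded by $k(x,y)=C|1-(|x|/|y|)^\gamma|\,|x-y|^{-2}$, and by scaling $\int k|y|^{-1}dy\le C|x|^{-1}$ and $\int k|x|^{-1}dx\le C|y|^{-1}$. It follows that $\cT$ and its adjoint are bounded on $L^2_\gamma$, so $\cT$ is bounded on $L^2_{-\gamma}$.

\begin{lemma}\label{ell}
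Let $0<\gamma<\min\{s,1\}$. If $w\in V$ and $\cL w=f+\div H$, then
\[
\|\na w\|_{2,\gamma}\le C(\|f\|_{Z_s}+\|H\|_{2,\gamma}).
\]
\end{lemma}

\begin{proof}
Given $\Phi\in C_0^\infty$, the Lax--Milgram lemma provides $\phi\in V$ with $\cL\phi=\div\Phi$ and $[\phi]_1=0$. The Fourier transform shows that $\na\phi=\cT\Phi$ with $\cT$ as above. Hence $\|\na\phi\|_{2,-\gamma}\le C\|\Phi\|_{2,-\gamma}$. By \eqref{p2},
\[
\int\na w:\Phi\,dx=\ell(w,\phi)=\int(H:\na\phi-f\cdot\phi)\,dx\le C(\|f\|_{Z_s}+\|H\|_{2,\gamma})\|\Phi\|_{2,-\gamma}.
\]
Take the supremum over $\Phi$.
\end{proof}

Next we solve the linear evolution problem by the classical pseudoparabolic regularization (cf.\ \cite{st}). For an admissible $\rho$ independent of time, put
\[
\|w\|_*=\|w\|_{L^\infty V}+\|\sqrt\rho w_t\|_{L^2L^2}+\|\sqrt{t\rho}\,w_t\|_{L^\infty L^2}+\|\sqrt t\,w_t\|_{L^2V}.
\]

\begin{lemma}\label{par}
Let $0<T\le1$, $w_0\in V$ and $f\in H^1(0,T;V')$. The problem
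\[
\rho w_t-\cL w=f,\qquad (\rho w)(0)=\rho w_0
\]
has exactly one solution with $\|w\|_*<\infty$, and
\begin{equation}\label{l1}
\|w\|_*\le CD,\qquad D=\|w_0\|_V+\|f(0)\|_{V'}+\sqrt T\|f_t\|_{L^2V'} .
\end{equation}
If $\cL w_0+f(0)=\sqrt\rho h$ with $h\in L^2$, then $w(0)=w_0$ and
\begin{equation}\label{l2}
\|\sqrt\rho w_t\|_{L^\infty L^2}+\|w_t\|_{L^2V}\le C(\|h\|_2+\|f_t\|_{L^2V'}).
\end{equation}
The constants do not depend on $T$.
\end{lemma}

\begin{proof}
Let $b(w,\phi)=\int\rho w\cdot\phi\,dx$. By \eqref{d1}, we may use $b+\ell$ as the inner product of $V$ in this proof. For $\ve>0$, the form $b_\ve=b+\ve\ell$ is an equivalent inner product. Thus
\begin{equation}\label{ode}
b_\ve(w_t,\phi)+\ell(w,\phi)=\langle f,\phi\rangle\quad(\phi\in V),\qquad w(0)=w_0,
\end{equation}
is a linear ordinary differential equation in $V$, with a solution $w\in H^2(0,T;V)$. Let $E=b_\ve(w_t,w_t)$. Testing \eqref{ode} and its time derivative with $w_t$, and using $\frac d{dt}b(w,w)\le E+b(w,w)$, we find
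\begin{align}
E+\frac d{dt}\big(\|w\|_V^2-2\langle f,w\rangle\big)&\le\|w\|_V^2+2\|f_t\|_{V'}\|w\|_V,\label{e1}\\
E'+\|w_t\|_V^2&\le2E+\|f_t\|_{V'}^2 .\label{e2}
\end{align}
Since $\|f\|_{L^\infty V'}+\|f_t\|_{L^1V'}\le2D$, Young's and Gronwall's inequalities applied to \eqref{e1} give
\[
\sup_t\|w\|_V^2+\int_0^TE\,dt\le CD^2 .
\]
By \eqref{e2}, $(tE)'+t\|w_t\|_V^2\le3E+T\|f_t\|_{V'}^2$. Integrating yields \eqref{l1}.

If $\cL w_0+f(0)=\sqrt\rho h$, then \eqref{ode} at $t=0$ gives $E(0)=\int\sqrt\rho h\cdot w_t(0)\,dx\le\|h\|_2E(0)^{1/2}$. Hence \eqref{l2} follows from \eqref{e2}.

These bounds are uniform in $\ve$ and include $\ve\|\na w_t\|_{L^2L^2}^2\le CD^2$. A weak limit as $\ve\to0$ therefore solves the problem and satisfies the same bounds. The initial condition is kept because $\sqrt\rho w$ is bounded in $H^1(0,T;L^2)$, and in the second case $w$ is bounded in $H^1(0,T;V)$. Finally, the difference of two solutions satisfies $\frac d{dt}b(w,w)+2\ell(w,w)=0$, so it vanishes by \eqref{d1}.
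\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s3}
We solve the Lagrangian system in Subsection \ref{s31}, return to \eqref{ns} in Subsection \ref{s32}, and prove uniqueness in Subsection \ref{s33}.

\subsection{The Lagrangian problem}\label{s31}
For a vector field $v(y,t)$, put
\[
X=y+\int_0^tv\,ds,\qquad N=\int_0^t\na v\,ds,\qquad A=(I+N)^{-1},\qquad J=\det(I+N).
\]
For the unknowns $v=u\circ X$ and $\vt=\te\circ X$, the problem takes the form
\begin{equation}\label{lag}
\begin{cases}
\rho_0v_t=\div\Sigma, & v(0)=u_0,\\
c_v\rho_0\vt_t-\kappa\Delta\vt=f, & (\rho_0\vt)(0)=\rho_0\te_0,
\end{cases}
\end{equation}
where
\[
\Sigma=JS(\na vA)A^\top-R\rho_0\vt A^\top,\qquad f=\kappa\div\big((JAA^\top-I)\na\vt\big)+\Sigma:\na v .
\]
We split off the linear part of the stress by writing $\Sigma=S(\na v)-R\rho_0\vt I+\Sigma'$.

For $0<T\le1$, define spaces by the norms
\begin{align*}
\|H\|_\cG&=\|H\|_{L^\infty Y}+\|H\|_{L^2W^{1,q}}+\|H_t\|_{L^2L^2},\\
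\|m\|_\cM&=\|m_t\|_{L^2W^{1,q}}+\|m_t\|_{L^\infty L^4}, &&\text{with } m(0)=0,\\
\|f\|_\cF&=\|f\|_{L^2L^2}+\sqrt T\|f_t\|_{L^2V'}, &&\text{with } f\in H^1(0,T;V').
\end{align*}
They will contain the stresses, the coefficients and the heat source, respectively. The solution is sought in the Banach space $\cU\times\Theta$, where
\[
\|v\|_\cU=\|v\|_{L^\infty V}+\|\sqrt{\rho_0}v_t\|_{L^\infty L^2}+\|\na v\|_\cG,\qquad
\|\vt\|_\Theta=\|\vt\|_*+\|\na^2\vt\|_{L^2L^2},
\]
and $\|\cdot\|_*$ is formed with $\rho_0$. Note that $\cU\subset H^1(0,T;V)$ by \eqref{d1}. For $z=(v,\vt)$, let $\|z\|=\|v\|_\cU+\|\vt\|_\Theta$. In this subsection $C$ is independent of $T$, $u_0$ and $\te_0$. From $Y\subset L^4$ and \eqref{d3},
\begin{equation}\label{lin}
\|N\|_\cM\le C\|v\|_\cU,\qquad \|\rho_0\vt\|_\cG\le C\|\vt\|_\Theta .
\end{equation}

The next lemma contains all the nonlinear estimates that we need.

\begin{lemma}\label{prod}
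We have
\begin{align*}
\|m\tilde m\|_\cM&\le C\sqrt T\|m\|_\cM\|\tilde m\|_\cM, &
\|mH\|_\cG&\le C\sqrt T\|m\|_\cM\|H\|_\cG,\\
\|H\tilde H\|_\cF&\le C\sqrt T\|H\|_\cG\|\tilde H\|_\cG, &
\|\na(m\na\vt)\|_\cF&\le C\sqrt T\|m\|_\cM\|\vt\|_\Theta .
\end{align*}
Moreover, $mH$ and $\na(m\na\vt)$ vanish at $t=0$.
\end{lemma}

\begin{proof}
The starting point is
\begin{equation}\label{small}
\|m(t)\|_\infty\le C\|m(t)\|_{W^{1,q}}\le C\sqrt t\,\|m\|_\cM .
\end{equation}
The first two inequalities follow from \eqref{small}, \eqref{mult} and
\[
\|m_tH\|_{L^2L^2}\le\sqrt T\|m_t\|_{L^\infty L^4}\|H\|_{L^\infty L^4}.
\]
For the third, $\|H\tilde H\|_{L^2L^2}\le\sqrt T\|H\|_{L^\infty L^4}\|\tilde H\|_{L^\infty L^4}$, while \eqref{cons} gives
\[
\|(H\tilde H)_t\|_{V'}\le C\big(\|H_t\|_2\|\tilde H\|_Y+\|\tilde H_t\|_2\|H\|_Y\big).
\]
For the fourth, \eqref{small} and \eqref{mult} give $\|m\na\vt\|_{L^2H^1}\le C\sqrt T\|m\|_\cM\|\na\vt\|_{L^2H^1}$ and
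\[
\|(m\na\vt)_t\|_{L^2L^2}\le\|m_t\|_{L^2L^\infty}\|\na\vt\|_{L^\infty L^2}+C\|m\|_\cM\|\sqrt t\,\na\vt_t\|_{L^2L^2},
\]
and $\na$ maps $L^2$ boundedly into $V'$. The last assertion follows from \eqref{small}.
\end{proof}

Let $\cB_K$ be the closed set of $z\in\cU\times\Theta$ that satisfy $\|z\|\le K$ and the initial conditions in \eqref{lag}.

\begin{pro}\label{fix}
There are $K_0\ge1$ and $c\in(0,1]$ with the following property. If $K\ge K_0$ and $\sqrt TK^2\le c$, then \eqref{lag} has exactly one solution in $\cB_K$, and it satisfies $|N|\le1/2$. The numbers $K_0$ and $c$ depend on the data only through a lower bound for the mass and upper bounds for the norms in \eqref{data} and for $\|g\|_2$.
\end{pro}

\begin{proof}
\emph{Step 1: the linear system.} Given any $f\in\cF$ and any $\Sigma'\in\cG$ with $\Sigma'(0)=0$, use Lemma \ref{par} to solve successively
\begin{equation}\label{map}
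c_v\rho_0\hat\vt_t-\kappa\Delta\hat\vt=f,\qquad \rho_0\hat v_t-L\hat v=\div H,\quad H=\Sigma'-R\rho_0\hat\vt I,
\end{equation}
with the initial data of \eqref{lag}. By \eqref{l1} and \eqref{cz},
\[
\|\hat\vt\|_\Theta\le C(\|\te_0\|_V+\|f(0)\|_{V'}+\|f\|_\cF).
\]
Hence $H\in\cG$ by \eqref{lin}, and \eqref{cc} says that $Lu_0+\div H(0)=-\sqrt{\rho_0}g$. So $\hat v(0)=u_0$, and \eqref{l2} gives
\[
\|\sqrt{\rho_0}\hat v_t\|_{L^\infty L^2}+\|\hat v_t\|_{L^2V}\le C(\|g\|_2+\|H\|_\cG).
\]
Now apply Lemma \ref{ell}, \eqref{cz}, \eqref{d2} and \eqref{d3} to $L\hat v=\rho_0\hat v_t-\div H$ at a fixed time:
\[
\|\na\hat v\|_Y\le C(\|\sqrt{\rho_0}\hat v_t\|_2+\|H\|_Y),\qquad
\|\na^2\hat v\|_q\le C(\|\hat v_t\|_V+\|H\|_{W^{1,q}}).
\]
Altogether, $\hat z=(\hat v,\hat\vt)$ satisfies
\begin{equation}\label{est}
\|\hat z\|\le C\big(\|u_0\|_V+\|\te_0\|_V+\|g\|_2+\|f(0)\|_{V'}\big)+C\big(\|f\|_\cF+\|\Sigma'\|_\cG\big).
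\end{equation}

\emph{Step 2: the nonlinear terms.} Let $z,\tilde z\in\cB_K$, and write $\delta$ for the difference of the corresponding quantities. If $c$ is small, then $|N|\le1/2$ by \eqref{lin} and \eqref{small}. The entries of $JAA^\top-I$ have the form $\Gamma(N)$, with $\Gamma$ analytic near $0$ and $\Gamma(0)=0$. The entries of $\Sigma'$ are finite sums of such functions multiplied by $\partial_jv^i$ or by $\rho_0\vt$. By the first inequality of Lemma \ref{prod}, the term $\Gamma_k$ of degree $k\ge1$ in the Taylor series of $\Gamma$ obeys
\[
\|\Gamma_k(N)\|_\cM\le C^k(\sqrt TK)^{k-1}K,\qquad \|\delta\Gamma_k(N)\|_\cM\le kC^k(\sqrt TK)^{k-1}\|\delta z\| .
\]
For small $c$ we can sum these to get $\|\Gamma(N)\|_\cM\le CK$ and $\|\delta\Gamma(N)\|_\cM\le C\|\delta z\|$. The other three inequalities of Lemma \ref{prod}, applied first to $\Sigma'$ and then to $f$, now give
\begin{equation}\label{nl}
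\|\Sigma'\|_\cG+\|f\|_\cF\le C\sqrt TK^2,\qquad \|\delta\Sigma'\|_\cG+\|\delta f\|_\cF\le C\sqrt TK\|\delta z\| .
\end{equation}
Furthermore, $\Sigma'(0)=0$, and
\[
f(0)=(S(\na u_0)-R\rho_0\te_0I):\na u_0
\]
does not depend on $z$. Lemma \ref{ell} and \eqref{d2}, applied to \eqref{cc}, show that $\na u_0\in Y$. By \eqref{cons}, $\|f(0)\|_{V'}$ is thus bounded in terms of the data.

\emph{Step 3: the contraction.} Let $\Psi z=\hat z$ be the solution of \eqref{map} with $f$ and $\Sigma'$ computed from $z$. We apply \eqref{est} to $\hat z$, and then to $\delta\hat z$, for which the first bracket is zero. With \eqref{nl} this gives
\[
\|\Psi z\|\le C_0+C\sqrt TK^2,\qquad \|\Psi z-\Psi\tilde z\|\le C\sqrt TK\|z-\tilde z\|,
\]
where $C_0\ge1$ depends only on the data. Take $K_0=2C_0$ and $Cc\le1/2$. The set $\cB_K$ is not empty, since it contains the solution of \eqref{map} with $f=0$ and $\Sigma'=0$. So $\Psi$ is a contraction of $\cB_K$. By the uniqueness in Lemma \ref{par}, its fixed points are exactly the solutions of \eqref{lag} in $\cB_K$.
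\end{proof}

\subsection{Return to Eulerian coordinates}\label{s32}
Let $(\ref{class})'$ denote \eqref{class} with the condition on $\sqrt t\,\na^2\te$ omitted and with $\bar x^{\alpha/2}$ replaced by the smaller weight $\jx^\beta$.

\begin{lemma}\label{change}
Let $X(\cdot,t)$ be $C^1$ diffeomorphisms of $\R^2$ with $X(\cdot,0)=\mathrm{id}$. Suppose that $v=X_t$ is bounded, and that $\na X-I$ and $A-I$ belong to $C([0,T];W^{1,q})$. Let
\[
\rho\circ X=\rho_0/J,\qquad u\circ X=v,\qquad \te\circ X=\vt .
\]
Then $\rho$ satisfies $(\ref{ns})_1$ and $(\ref{class})_1$, and $(v,\vt)\in\cU\times\Theta$ if and only if $(\ref{class})'$ holds. In that case \eqref{ns}, \eqref{ic} is equivalent to \eqref{lag}.
\end{lemma}

\begin{proof}
The map $(y,t)\mapsto(X,t)$ is bi-Lipschitz, so the chain rule is valid for Sobolev functions:
\[
\na u\circ X=\na vA,\qquad \na\te\circ X=A^\top\na\vt,\qquad \dot u\circ X=v_t,\qquad \dot\te\circ X=\vt_t .
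\]
Since $X-y$ is bounded, composition with $X$ or $X^{-1}$ is bounded on $L^p_\sigma$, $H^1$ and $W^{1,q}$, uniformly in $t$. By \eqref{mult}, so is multiplication by $A^{\pm1}$ or $J^{\pm1}$. Hence $(v,\vt)\in\cU\times\Theta$ is equivalent to the conditions on $u$ and $\te$ in $(\ref{class})'$, written with $\dot u,\dot\te$ in place of $u_t,\te_t$. This replacement changes nothing. Indeed $u$ is bounded, so $u\cdot\na u\in L^\infty H^1$ and $u\cdot\na\te\in L^\infty L^2\cap L^2H^1$.

Differentiating $\int\rho\varphi\,dx=\int\rho_0\,\varphi\circ X\,dy$ in time gives $(\ref{ns})_1$. The bound on $\bar x^a\rho$ holds because $\na\log\bar x$ is bounded, which makes $(\bar x\circ X/\bar x)^a$ bounded in $W^{1,\infty}$. If $h\in C([0,T];L^p)$ with $p<\infty$, then $h\circ X^{-1}\in C([0,T];L^p)$, by density of $C_0^\infty$. Taking $h=\rho_0/J$ and $h=A^\top\na(\rho_0/J)$ completes $(\ref{class})_1$. Taking $h=\rho_0v/J$ and $h=\rho_0\vt/J$ shows that \eqref{ic} is equivalent to
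\[
(\rho_0v)(0)=\rho_0u_0,\qquad (\rho_0\vt)(0)=\rho_0\te_0 .
\]
A change of variables in the weak definition of the divergence gives the Piola identity $J(\div G)\circ X=\div(JA\,G\circ X)$. With the chain rule, it shows that $(\ref{ns})_{2,3}$, composed with $X$ and multiplied by $J$, are the equations in \eqref{lag}.

It remains to see that these equations and initial conditions force $w=v(0)-u_0\in V$ to vanish. We have $\rho_0w=0$, so testing $(\ref{lag})_1$ with $w$ gives $\int\Sigma:\na w\,dy=0$. Since $\Sigma\in C([0,T];L^2)$, we may put $t=0$. Subtracting \eqref{cc} tested with $w$ leaves $\int S(\na w):\na w\,dy=0$. Thus $\na w=0$, and $w=0$ by \eqref{d1}.
\end{proof}

\noindent\textbf{Proof of existence.} Let $(v,\vt)$ be given by Proposition \ref{fix} with $K=K_0$ and $T=c^2K_0^{-4}$. Then $v$ is bounded by \eqref{cons}. The maps $X(\cdot,t)$ are $C^1$ diffeomorphisms because $|N|\le1/2$, and $N,\,A-I\in\cM$. Lemma \ref{change} therefore gives a strong solution satisfying $(\ref{class})'$, and the densities $\rho(t)$ are admissible uniformly in $t$.

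To prove $\te\ge0$, put $d=\tr(\na vA)\in L^2L^\infty$. For almost every $t$ and all $\phi\in V$, equation $(\ref{lag})_2$ reads
\begin{equation}\label{weak}
c_v\int\rho_0\vt_t\phi\,dy+\kappa\int JA^\top\na\vt\cdot A^\top\na\phi\,dy=\int\big(JF(\na vA)-R\rho_0\vt d\big)\phi\,dy .
\end{equation}
Take $\phi=\min\{\vt,0\}$. Since $F\ge0$,
\[
\frac{c_v}2\frac d{dt}\int\rho_0\phi^2dy+\kappa\int J|A^\top\na\phi|^2dy\le R\|d\|_\infty\int\rho_0\phi^2dy .
\]
As $\te_0\ge0$, Gronwall's inequality and \eqref{d1} give $\phi=0$.

The remaining regularity comes from the elliptic equations
\[
Lu=\rho\dot u+\div(PI),\qquad \kappa\Delta\te=c_v\rho\dot\te+Q,\qquad Q=(PI-S(\na u)):\na u .
\]
Both $\na u$ and, by \eqref{d3}, $P$ lie in $L^\infty Y\cap L^2W^{1,q}$. Since $2\beta=\alpha$, it follows that $Q\in L^\infty(L^2\cap Z_\alpha)\cap L^2H^1$. By Lemma \ref{dens}, $\sqrt t\,\rho\dot\te\in L^\infty L^2\cap L^2H^1$. Hence $\sqrt t\,\na^2\te\in L^\infty L^2\cap L^2H^1$.

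Finally, \eqref{d2} gives $\rho\dot u\in L^\infty Z_\alpha$, $P\in L^\infty L^2_\alpha$ and $\rho\dot\te\in L^2Z_\alpha$. By Lemma \ref{ell},
\[
\na u\in L^\infty L^2_\gamma,\qquad \na\te\in L^2L^2_\gamma\qquad\text{for every }\gamma\in(0,\alpha).
\]
Any $\gamma>\alpha/2$ gives $\bar x^{\alpha/2}\na u\in L^\infty L^2$, which completes \eqref{class}. Taking $\gamma>2/r$ in \eqref{p3} gives \eqref{far}. \qed

\subsection{Uniqueness}\label{s33}
Consider any strong solution of \eqref{ns}, \eqref{ic} satisfying \eqref{class}. Its mass is constant because $\rho u\in L^\infty L^1$. So $u\in L^\infty V$ by \eqref{d1}, and $u$ is bounded by \eqref{cons}. Since $\na u\in L^2W^{1,q}$, the flow $X$ of $u$ consists of uniformly bi-Lipschitz $C^1$ diffeomorphisms, and
\[
\partial_t\na X=(\na u\circ X)\na X,\qquad A_t=-A(\na u\circ X).
\]
These are linear ordinary differential equations in the Banach algebra of matrices over $\R+W^{1,q}$, with coefficient $\na u\circ X\in L^2W^{1,q}$. Thus $\na X-I$ and $A-I$ lie in $C([0,T];W^{1,q})$. The continuity equation gives $J\,\rho\circ X=\rho_0$. By Lemma \ref{change}, $(u\circ X,\te\circ X)$ is a solution of \eqref{lag} in $\cU\times\Theta$. Its norm is bounded in terms of the mass and the norms in \eqref{class}.

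Given two such solutions, choose $K\ge K_0$ larger than both Lagrangian norms. These norms do not increase when the time interval is shortened. By Proposition \ref{fix}, the Lagrangian solutions agree up to the time $\tau=\min\{T,c^2K^{-4}\}$. Hence so do their flows and the original solutions.

For almost every $t_0$, the state at time $t_0$ satisfies \eqref{data} and \eqref{cc}, with $g=-\sqrt\rho\,\dot u(t_0)$ and with bounds independent of $t_0$. The norms in \eqref{class} on $(t_0,T)$, with $t-t_0$ as the time weight, are also bounded independently of $t_0$. The argument can therefore be restarted from almost every $t_0$ with a fixed step length, and finitely many steps cover $[0,T]$. This completes the proof of Theorem \ref{th1}. \qed

\section{Proof of Theorem \ref{th2}}\label{s4}
We use the classical entropy inequality, which also plays a part in \cite{ls}. For $0<\ve\le1$, let $\Lambda_\ve=\log(\vt+\ve)$ and take $\phi=(\vt+\ve)^{-1}\in V$ in \eqref{weak}. This gives
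\[
c_v\frac d{dt}\int\rho_0\Lambda_\ve\,dy\ge\kappa\int J|A^\top\na\Lambda_\ve|^2dy-R\|d\|_\infty\int\rho_0\,dy .
\]
At all times $\int\rho_0\Lambda_\ve\,dy\le\int\rho_0\vt\,dy\le C$. At $t=0$ this integral is at least $\int\rho_0\log\te_0\,dy>-\infty$. Therefore, uniformly in $\ve$,
\[
\sup_t\Big|\int\rho_0\Lambda_\ve\,dy\Big|+\|\na\Lambda_\ve\|_{L^2L^2}\le C .
\]
By \eqref{d1}, $\Lambda_\ve$ is bounded in $L^2V$. Letting $\ve$ decrease to $0$, we obtain $\log\vt\in L^2V$. Hence $\log\te(\cdot,t)\in V$ for almost every $t$.

Fix such a $t$, and let $M(r)$ be the mean of $\log\te$ over the circle $|x|=r$. By the Cauchy--Schwarz inequality,
\[
|M(r)-M(1)|\le\|\na\log\te\|_2\sqrt{\log r}\qquad(r\ge1).
\]
Jensen's inequality then gives, for $0<p<\infty$,
\[
\int\te^p\,dx\ge2\pi\int_1^\infty e^{pM(r)}\,r\,dr=\infty .
\]
Since $\te\ge0$ and $\te-\te_\infty\in L^{q_2}$, we conclude that $\te_\infty(t)>0$. \qed

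\end{document}
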